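# Symbolic dynamics of the stadium billiard: the pruning front is exact, but not monotone in the length

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that, for every length of the stadium, a symbol sequence belongs to an orbit exactly when it never passes beyond the pruning front. The admissible words are never generated by a finite grammar, and they determine the length. Contrary to what has been asserted, the front does not move monotonically with the length. Of any two different, sufficiently short stadia, each has a word that is forbidden in the other. We also give explicit periodic orbits that disappear and later return as the stadium is stretched.

## 1 Introduction

Bunimovich's stadium [1] is the standard example of a convex table with a chaotic billiard. Its wall consists of two unit semicircles, the *caps*, and two parallel segments of length $\ell>0$. The four points where a cap meets a segment are the *junctions*.

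Biham and Kvale [2] labelled the orbits with six symbols. Hansen [3], following the pruning front idea of Cvitanović, Gunaratne and Procaccia [4], ordered these symbols and arrived at three assertions (his parameter is $a=\ell/2$).

1. The orbits through the junctions trace a monotone front in a symbol plane, and this front decides which sequences are admissible.
2. Conjecturally, no length admits a finite Markov description.
3. Orbits are lost only when the stadium is shortened, so the pruned regions for different lengths are nested.

Hansen and Cvitanović [5] and Zheng [6] developed this description further, by geometrical and numerical arguments. On the rigorous side, Bäcker and Chernov [7] constructed a finite generating partition. Misiurewicz and Zhang [8] and Činč and Troubetzkoy [9] bounded the topological entropy, and Parmenter [10] obtained a unique measure of maximal entropy. For Lozi maps a pruning front theorem was proved by Ishii [11]. For the stadium we know of no proof of assertions 1 and 2, and of no counterexample to assertion 3.

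We prove assertions 1 and 2 for every $\ell$ (Theorems 1 and 2). We then disprove assertion 3, first with explicit periodic orbits (Theorem 3) and then for every pair of sufficiently short stadia (Theorem 4).

## 2 Covering alphabet for the stadium

In the six-symbol alphabet of [3], the symbols 1 and 2 denote the straight walls. The symbols 3 and 4 denote anticlockwise bounces in the right and left cap, and 5 and 6 denote clockwise ones. A bounce at a junction may be assigned to either wall. An orbit that never hits a junction is called *regular*.

We leave aside the vertical bouncing-ball orbits. Every other orbit alternates between *flights* from one cap to the other and *visits* to a cap. We give each flight and each visit one integer letter, much as in the signed compositions of [9].

Unfold the table by reflection in the straight walls. Flight $j$ has velocity $v=\pm(\cos\theta_j,\sin\theta_j)$ with $|\theta_j|<\pi/2$. It leads from a cap with centre $C$ to the cap with centre $C\pm(\ell,2k_j)$, with the same sign, and it contains $|k_j|$ straight-wall bounces.

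Visit $j$ follows flight $j$ and has $n_j\ge1$ bounces. During the visit the clockwise angular momentum $q_j$ about the centre of the cap is constant. Put
$$\nu_j=(n_j-1)\operatorname{sgn}q_j,\qquad \beta_j=\arccos|q_j|.$$

Changing the centre in $q=v\times(r-C)$ gives
$$q_j=q_{j-1}+\ell\sin\theta_j-2k_j\cos\theta_j.\tag{1}$$
Each bounce of visit $j$ turns the velocity through $2\beta_j$. For $q_j\ge0$ this gives $\theta_{j+1}=\theta_j+\pi-2n_j\beta_j$, and for either sign
$$\theta_{j+1}=\theta_j+2\arcsin q_j-2\nu_j\arccos|q_j|.\tag{2}$$
Flight $j$ crosses the diameters that close its two caps exactly when
$$|q_{j-1}|\le\cos\theta_j,\qquad |q_j|\le\cos\theta_j.\tag{3}$$

The two equations have the same form. Put $x_{2j}=\theta_j$, $x_{2j+1}=q_j$, $\omega_{2j}=k_j$ and $\omega_{2j+1}=\nu_j$. Let
$$(F_t(y),\rho_t(y))=\begin{cases}(\ell\sin y,\ \cos y),& t\text{ even},\ |y|\le\pi/2,\\ (2\arcsin y,\ \arccos|y|),& t\text{ odd},\ |y|\le1.\end{cases}$$
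Then (1)–(3) read
$$x_{t+1}=x_{t-1}+F_t(x_t)-2\omega_t\rho_t(x_t),\qquad |x_{t\pm1}|\le\rho_t(x_t).\tag{4}$$
The function $F_t$ is odd and strictly increasing, and $\rho_t$ is even and strictly decreasing in $|y|$.

From (4) we have $|F_t(x_t)-2\omega_t\rho_t(x_t)|\le2\rho_t(x_t)$. Every solution therefore satisfies
$$\rho_t(x_t)>0,\qquad \omega_tx_t\ge0.\tag{5}$$

Conversely, every bi-infinite solution of (4) is a billiard orbit. Measured from the axis of the cap, the polar angles of the bounces of visit $j$ run monotonically from $\theta_j+\arcsin q_j$ to $\theta_{j+1}-\arcsin q_j$. By (3) both ends lie in $[-\pi/2,\pi/2]$, so all these bounces lie on the cap.

We call $\omega\in\mathbb Z^{\mathbb Z}$ *admissible* if (4) has a solution. A finite word is admissible if it occurs in an admissible sequence, and is otherwise *forbidden*. By compactness, a sequence is admissible if all its finite words are.

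The six-symbol sequence of an orbit determines $\omega$ up to the symmetry $\omega\mapsto-\omega$ of (4). A forbidden integer word thus yields a forbidden six-symbol word.

## 3 Ordering of the symbols

A *state* at time $t$ is a pair $z=(x,y)=(x_{t-1},x_t)$. It lies in the lens
$$D_t=\{(x,y):|x|\le\rho_t(y)\},$$
from which we remove the four *corners*, the boundary points with $xy=0$. The boundary then consists of four open arcs, one in each quadrant. Boundary states are those whose flight passes through a junction. We drop the index $t$ on $F$ and $\rho$ when it is clear.

The letters available at $z$ are the integers nearest to $(x+F(y))/(2\rho(y))$. There is one such integer, or there are two consecutive ones. An available letter $\omega$ sends $z$ to
$$(y,\ x+F(y)-2\omega\rho(y)).$$
This could be a corner only if $y=0$ and $|x|=\rho(0)$, so it is again a state. Each branch of this map preserves area. Hence almost every state belongs to a regular orbit.

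Every state can be continued in both directions of time. We define its *futures* and *pasts* by
$$\gamma_t=(\omega_t,\omega_{t+1},\omega_{t+2},\dots),\qquad \delta_t=(\omega_{t-1},-\omega_{t-2},\omega_{t-3},\dots).\tag{6}$$
A state has several futures or pasts if its orbit meets a junction. Sequences are ordered lexicographically, and the set of pairs $(\delta,\gamma)$ is the *symbol plane*.

If $(x_s,\omega_s)$ solves (4), then so does $(-1)^{s-c}(x_{2c-s},\omega_{2c-s})$ for every integer $c$. With $c=t-1$, this time reversal acts as the same quarter turn on states and on the symbol plane:
$$R(x,y)=(-y,x),\qquad R(\delta,\gamma)=(-\gamma,\delta).\tag{7}$$
It maps $D_t$ onto $D_{t-1}$, and the pasts of $z$ are the futures of $Rz$.

The next lemma makes the ordering of [3] precise. It is a global form of the invariance of expanding curves used in [7].

**Lemma 1.** *If $z\le z'$ in both coordinates and $z\ne z'$, then every future of $z$ is smaller than every future of $z'$. In the same sense, pasts increase strictly with $x$ and decrease strictly with $y$. Along each boundary arc, futures increase strictly with $y$ and pasts increase strictly with $x$.*

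*Proof.* Let $H_\omega(x,y)=x+F(y)-(2\omega+1)\rho(y)$. If a letter of $z$ exceeded a letter of $z'$, then
$$H_\omega(z)\ge0\ge H_\omega(z')$$
for some integer $\omega$. If $\omega\ge0$, the first inequality and $x\le\rho(y)$ give $0\le y\le y'$. If $\omega<0$, the second gives $y\le y'\le0$. In either range $H_\omega$ is strictly increasing in both variables, a contradiction.

If the two letters agree, (5) shows that the differences $d_t=x_t'-x_t$ satisfy
$$d_{t+1}\ge d_{t-1}+F(x_t')-F(x_t).$$
So the images are again ordered and distinct. Suppose that all letters agree. Then the differences in $q$ become positive and never decrease. Each visit adds at least twice that difference to the difference in $\theta$, which is impossible because $\theta$ is bounded. This proves the first statement.

On the two arcs with $xy<0$, the coordinate $x$ increases with $y$, so the first statement applies. The state $(\rho(y),y)$ with letter $\omega+1$ has the same image as $(-\rho(y),y)$ with letter $\omega$. This carries the conclusion to the other two arcs. The statements about pasts follow from (7). ∎

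Two distinct states are comparable either directly or after applying $R$. Hence $\omega$ determines the orbit, in agreement with [7].

The lemma also recovers the sense of a single non-perpendicular bounce, which the integer alphabet omits. Let $t$ be odd and $\omega_t=0$. Comparing the states $(-x_t,x_{t-1})$ and $(x_t,x_{t+1})$ gives $\delta_t<\gamma_{t+1}$ for a clockwise bounce and $\delta_t>\gamma_{t+1}$ for an anticlockwise one. This is the third pruning rule of [3].

For a sequence $\gamma$, let $A^+(\gamma)$ be the set of states with some future $\ge\gamma$, and $A^-(\gamma)$ the set with some future $\le\gamma$. Both sets are closed in $D_t$. Indeed, each letter of the future is locally bounded as a function of the state. Futures of converging states therefore have a subsequence that converges letter by letter to a future of the limit state, and weak lexicographic inequalities survive this limit. The same holds for pasts.

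## 4 The pruning front

The *pruning front* is the set of pairs $(\delta,\gamma)$ belonging to boundary states. By Lemma 1 it has four monotone branches.

For a boundary state $z_*=(x_*,y_*)$ with $x_*,y_*>0$, let $Q(z_*)$ be the set of $(\delta,\gamma)$ such that $\delta$ exceeds every past of $z_*$ and $\gamma$ exceeds every future of $z_*$. On the other arcs, reverse the first inequality if $x_*<0$ and the second if $y_*<0$. The *primary pruned region* is
$$\mathcal P_t=\bigcup_{z_*\in\partial D_t}Q(z_*).$$
It depends only on $\ell$ and the parity of $t$, and $R\mathcal P_t=\mathcal P_{t-1}$.

**Theorem 1.** *For every $\ell>0$, a sequence $\omega\in\mathbb Z^{\mathbb Z}$ is admissible if and only if $(\delta_t,\gamma_t)\notin\mathcal P_t$ for all $t$.*

*Proof of necessity.* Suppose that a state $z=(x,y)$ has a past and a future forming a point of $Q(z_*)$. Then $z\ne z_*$, and by (7) we may assume $x_*,y_*>0$.

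If $y\ge y_*$, then $x\le\rho(y)\le x_*$, so the pasts of $z$ are smaller than those of $z_*$. If $y<y_*$, there is $y'\in(0,y_*)$ with $z\le(\rho(y'),y')$, so the futures of $z$ are smaller than those of $z_*$. Both cases contradict the definition of $Q(z_*)$.

*Proof of sufficiency.* Assume that $(\delta_t,\gamma_t)\notin\mathcal P_t$ for all $t$. Say that a state *brackets* $\gamma$ if it lies in $A^+(\gamma)\cap A^-(\gamma)$, and use the same term for pasts. The hypothesis enters through the following fact.

$(\ast)$ *If a boundary state $z=(x,y)\in D_t$ brackets $\delta_t$, then $z\in A^+(\gamma_t)$ when $y>0$, and $z\in A^-(\gamma_t)$ when $y<0$.*

To prove it, let $y>0$ and suppose that all futures of $z$ are smaller than $\gamma_t$. Since $A^+(\gamma_t)$ is closed, the same is true near $z$. Move $z$ along its arc to a nearby point $z_*$ with smaller $|x|$. By Lemma 1, all pasts of $z_*$ are smaller than $\delta_t$ if $x>0$, and larger if $x<0$. Thus $(\delta_t,\gamma_t)\in Q(z_*)$, a contradiction. The case $y<0$ is symmetric.

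We first find a state $(\theta,q)\in D_1$ that brackets both $\delta_1$ and $\gamma_1$. Consider the closed sets
$$B^-=A^-(\gamma_1)\cup\{q=-\cos\theta\},\qquad B^+=A^+(\gamma_1)\cup\{q=\cos\theta\}.$$
They cover each chord $\theta=\text{const}$, and both meet it. For $\theta=0$ this uses the fact that the first future letter tends to $\pm\infty$ at the corners $(0,\pm1)$. So $B^-\cap B^+$ meets every chord, and by Lemma 1 it does so only once. Being closed and bounded away from $(0,\pm1)$, it is the graph of a continuous function on $(-\pi/2,\pi/2)$.

By (1) and (3), the first past letter $k_0$ tends to $\pm\infty$ as $\theta\to\pm\pi/2$. Since the graph is connected, some point of it brackets $\delta_1$. If that point is interior, it brackets $\gamma_1$ by construction. If it is a boundary state, the construction gives one inequality and $(\ast)$ gives the other.

Now let $z=(x,y)\in D_t$ bracket $\delta_t$ and $\gamma_t$, with futures $\gamma'\le\gamma_t\le\gamma''$. The letter $\omega_t$ lies between the first letters of $\gamma'$ and $\gamma''$, so it is available at $z$. Let $z^+$ be the corresponding image. It brackets $\delta_{t+1}=(\omega_t,-\delta_t)$.

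If $\gamma''$ begins with $\omega_t$, its tail shows that $z^+\in A^+(\gamma_{t+1})$. Otherwise $\omega_t$ and $\omega_t+1$ are both available. Then $z^+=(y,\rho(y))$ is a boundary state with positive second coordinate, and $(\ast)$ again gives $z^+\in A^+(\gamma_{t+1})$. In the same way $z^+\in A^-(\gamma_{t+1})$.

By induction, $\gamma_1$ is a future of the state found in $D_1$. The hypothesis is invariant under time reversal, so $\delta_1$ is a past of the same state. Hence $\omega$ is admissible. ∎

## 5 Absence of a finite grammar

We now consider pieces of orbit that turn clockwise and avoid the straight walls. Their six-symbol words are $\cdots5^{n_0}6^{n_1}5^{n_2}\cdots$, and (1)–(3) become
$$\theta_{j+1}-\theta_j=\pi-2n_j\beta_j,\qquad \cos\beta_j-\cos\beta_{j-1}=\ell\sin\theta_j,\qquad |\theta_j|\le\min(\beta_{j-1},\beta_j).\tag{8}$$
For every visit with $n_j\ge2$, of either sense, (2) and (3) give
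$$\frac{\pi}{2n_j+2}\le\beta_j\le\frac{\pi}{2n_j-2}.\tag{9}$$

For $m\ge2$, let $L(m)$ be the supremum of those $n$ for which $5^n6^m\sigma$ is admissible for some symbol $\sigma\ne6$.

**Theorem 2.** *For every $\ell>0$, the number $L(m)$ is finite and $L(m)/m^2\to4\ell/\pi$. The admissible words therefore determine $\ell$, and a longer stadium always has a word that is forbidden in a shorter one. The set of admissible six-symbol words is not a context-free language. In particular, no finite labelled Markov graph generates it.*

*Proof.* Let $\beta$ and $\beta'$ belong to the two visits. By (8),
$$1-\cos\beta'\le1-\cos\beta+\ell\sin\beta\le\beta^2/2+\ell\beta.$$
With (9), this shows that $L(m)$ is finite and that $\limsup L(m)/m^2\le4\ell/\pi$.

Conversely, fix $c<4\ell/\pi$ and let $m\le n\le cm^2$. Put $\beta=\pi/(2n)$ and $\beta'=\pi/(2m)$. For large $m$,
$$0\le\cos\beta-\cos\beta'\le\frac{\pi^2}{8m^2}<\ell\sin\beta.$$
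So $\ell\sin\theta=\cos\beta'-\cos\beta$ has a solution with $|\theta|<\beta$. Taking three consecutive flight angles equal to $\theta$ solves (8) with strict inequalities. This proves the limit.

By Parikh's theorem [12], the vectors of letter counts of a context-free language form a finite union of sets $\{u+\sum c_iv_i:c_i=0,1,2,\dots\}$. Here $u$ and the finitely many $v_i$ are nonnegative integer vectors. Intersection with a regular language preserves the context-free property. So if our language were context-free, the pairs $(n,m)$ in the definition of $L$ would form such a union.

Finiteness of $L(m)$ excludes generators $(p,0)$ with $p>0$. Hence $L(m)=O(m)$, contradicting the limit. ∎

## 6 Parameter dependent pruning of periodic orbits

For small $\ell$ and long visits, (8) approaches a sawtooth map. Discontinuous maps of this kind were used to approximate short stadia by Borgonovi, Casati and Li [13]. The solution of the sawtooth map by a Green function is due to Percival and Vivaldi [14]. We derive what is needed.

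Given signs $s_j=\pm1$ and a large integer $N$, let $W_N(s)$ be the clockwise sequence with
$$k_j=0,\qquad n_j=N+\tfrac12(s_{j+1}-s_j).$$
Introduce new variables by
$$K=\frac{4\ell N^2}{\pi},\qquad \theta_j=\frac{\pi}{2N}(KS_j-s_j),\qquad \beta_j=\frac{\pi}{2N}-\ell P_j.\tag{10}$$
Then (8) becomes exactly
$$S_{j+1}-S_j=\frac{n_j}{N}P_j,\qquad P_j-P_{j-1}=\frac{\sin\theta_j}{\sin\tilde\beta_j},\tag{11}$$
with $\tilde\beta_j$ between $\beta_{j-1}$ and $\beta_j$, together with
$$\frac{P}{2N}\le s_jS_j\le\frac2K-\frac{P}{2N}\qquad\text{for }P=P_{j-1}\text{ and }P=P_j.\tag{12}$$

Suppose that $K$, $S_j$ and $P_{j-1}$ are bounded. Then $\ell\sin\theta_j=O(N^{-3})$, so $\tilde\beta_j=\frac{\pi}{2N}(1+O(1/N))$. Hence
$$P_j-P_{j-1}=KS_j-s_j+O(1/N),$$
uniformly even as $K\to0$. The same holds when iterating backwards. Therefore, if $N\to\infty$ while $K$ and the initial data converge, the solutions of (11) converge on every finite range of $j$ to a solution of
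$$\Delta S_j:=S_{j+1}-2S_j+S_{j-1}=KS_j-s_j.\tag{13}$$

For $K>0$ write $K=(1-\lambda)^2/\lambda$ with $0<\lambda<1$. The unique bounded solution of (13) is
$$S_j(K)=\frac{\lambda}{1-\lambda^2}\sum_{i\in\mathbb Z}\lambda^{|i-j|}s_i.\tag{14}$$
It satisfies $K|S_j|\le1$. So in the limit the only effective condition in (12) is that $S_j$ have the sign $s_j$.

Our example has period 28:
$$(s_1,\dots,s_{14})=(+,-,+,-,-,+,+,+,-,-,-,+,+,+),\qquad s_{1-j}=s_{29-j}=-s_j.\tag{15}$$
Thus $n_{-j}=n_j=n_{j+28}$, and
$$(n_j-N)_{j=0}^{14}=(1,-1,1,-1,0,1,0,0,-1,0,0,1,0,0,-1).$$

**Theorem 3.** *There is $c>0$ such that the following holds for all large $N$, with $s$ given by (15). The sequence $W_N(s)$ belongs to a regular periodic orbit of $28N$ bounces for $0<\ell\le c/N^2$ and for $\ell=\pi/N^2$. It is not admissible at the intermediate length $\ell=9\pi/(280N^2)$.*

*Proof.* With the boundary conditions $S_0=-S_1$ and $S_{15}=-S_{14}$, the operator $K-\Delta$ on $1\le j\le14$ is positive definite for $K\ge0$. So (13) has a unique solution $S(K)$ with the symmetries of (15). It is rational in $K$, regular on $[0,\infty)$, and equal to (14) for $K>0$. Put
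$$\mu(K)=\min_j s_jS_j(K).$$
We find the sign of $\mu$ at three points.

At $K=0$, substitution verifies that
$$14\,(S_1,\dots,S_{14})=(3,-5,1,-7,-1,19,25,17,-5,-13,-7,13,19,11).$$
Hence $\mu(0)=1/14>0$.

For $K>0$, formula (14) shows that $S_3(K)$ is a positive multiple of the alternating series
$$\tfrac12-\lambda+\lambda^4-\lambda^8+\lambda^{11}-\lambda^{14}+\lambda^{17}-\lambda^{20}+\lambda^{24}-\lambda^{27}+\lambda^{28}-\cdots,$$
whose coefficients after the constant term repeat with period 28. At $\lambda=7/10$, that is at $K=9/70$, the sum is less than
$$0.5-0.7+0.2401-0.0576+0.0198-0.0067+0.0024=-0.002.$$
Since $s_3=+1$, we get $\mu(9/70)<0$.

At $K=4$ we have $\lambda<1/3$, so the term $i=j$ outweighs all the others in (14). Hence $\mu(4)>0$.

We now transfer these signs to the stadium. Let $N\to\infty$ and $K\to K_0\ge0$.

(a) *If $\mu(K_0)>0$, then $W_N(s)$ eventually belongs to a regular periodic orbit.*

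Solve (13) at $K_0$ from $S_0=-w$, $S_1=w$, with $w$ in a small closed interval around $S_1(K_0)$. Then $s_jS_j>0$ and $K_0s_jS_j<2$ for $1\le j\le14$. Moreover, $S_{14}+S_{15}$ is a nonconstant affine function of $w$ that changes sign in the interval.

For large $N$, the solutions of (11) with the same initial values therefore satisfy (12) strictly on this range, and one of them has $S_{14}+S_{15}=0$. The equations (8) are invariant under the reflection $(\theta_j,\beta_j)\mapsto(-\theta_{1-j},\beta_{-j})$ and under the corresponding reflection about visit 14. These two reflections extend the solution to a periodic one.

(b) *If $\mu(K_0)<0$, then $W_N(s)$ is eventually not admissible.*

Here $K_0>0$. If solutions existed along a subsequence, (8)–(10) would bound $S_j$ and $P_j$ uniformly in $j$ and $N$. A limit would be a bounded solution of (13) with $s_jS_j\ge0$ for all $j$. This contradicts $\mu(K_0)<0$.

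Apply (a) on a compact interval $[0,4c/\pi]$ on which $\mu>0$, and at $K_0=4$. Apply (b) at $K_0=9/70$. ∎

## 7 Parameter dependent pruning in all short stadia

Since $N$ is free in (10), every short stadium contains orbits close to the sawtooth map of any prescribed $K$. This spreads the failure of monotonicity over all small lengths.

**Theorem 4.** *There is $\ell_*>0$ such that, whenever $0<\ell<\ell'<\ell_*$, some word of a regular orbit at length $\ell$ is forbidden at length $\ell'$.*

*Proof.* Suppose not. Then there is a sequence of pairs $\ell<\ell'$, with $\ell'\to0$, such that the symbol sequence of every regular orbit at $\ell$ is admissible at $\ell'$. Pass to a subsequence on which $\ell'/\ell\to r\in[1,\infty]$. All limits below are taken along it.

**The case $r>1$.** Each rational function $S_j(K)$ of the previous section is nonzero at $K=0$, so $\mu$ has finitely many zeros. Let $K_1=\inf\{K:\mu(K)<0\}>0$. Then $\mu>0$ on $[0,K_1)$ except at finitely many points, and $\mu<0$ just to the right of $K_1$.

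We can therefore choose $K'$ slightly larger than $K_1$ with
$$\mu(K')<0<\mu(K'/r),$$
where $K'/\infty=0$. Choose $N$ with $4\ell'N^2/\pi\to K'$. By (a) and (b), $W_N(s)$ eventually belongs to a regular orbit at $\ell$ and is not admissible at $\ell'$. This is a contradiction.

**The case $r=1$.** Write $\ell'=(1+\varepsilon)\ell$, with $\varepsilon\to0$ at an arbitrary rate. We shall find an orbit that nearly hits a junction and is pushed across it when the length increases.

*A sawtooth orbit that crosses outwards.* Now take $s_j=-(-1)^j$, except that $s_{\pm1}=-1$ and $s_{\pm2}=+1$. Summing (14) gives
$$\begin{aligned}(K+4)S_0&=-1-4\lambda(1+\lambda),\\ (K+4)S_{\pm1}&=1-2(1+\lambda)(1+\lambda^2),\\ (K+4)S_j&=g(\lambda)\lambda^{|j|-4}-(-1)^j\qquad(|j|\ge2),\end{aligned}$$
where $g(\lambda)=2\lambda^2(1+\lambda)(1-\lambda^3)$.

We have $g(4/5)>1>g(1)$, and
$$g'(\lambda)=2\lambda(2+3\lambda-5\lambda^3-6\lambda^4)<0\qquad\text{on }[4/5,1].$$
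Let $\lambda_*$ be the root of $g=1$ in this interval, and let $K_*$ and $S^*$ be the corresponding parameter and solution. Since $K$ decreases with $\lambda$,
$$S^*_{\pm4}=0,\qquad s_jS_j^*>0\quad(j\ne\pm4),\qquad \frac{dS_4}{dK}(K_*)>0.\tag{16}$$
Because $s_4=-1$, increasing $K$ gives $S_4$ the wrong sign.

*A stadium orbit near it.* Choose $N$ with $4\ell N^2/\pi\to K_*$. We claim that there are regular orbits at $\ell$ such that, for each fixed $j$, the letters $k_j,\nu_j$ eventually agree with $W_N(s)$ and $S_j\to S_j^*$, and such that
$$0<\beta_4-\theta_4<\varepsilon/N^2.\tag{17}$$

To see this, fix $M>4$ and solve (13) at $K_*$ with $S_4=0$ and $S_{-4}=-\eta$. For small $\eta>0$ this solution is close to $S^*$ on $|j|\le M$. It satisfies $0<s_jS_j<2/K_*$ there, except at $j=4$.

Start (11) with $P_4$ equal to the difference $S_5-S_4$ of this solution, and with $\theta_4=\beta_4$. The latter means $S_4=-P_4/(2N)\to0$. For large $N$, the conditions (12) hold strictly for $|j|\le M$, $j\ne4$. The condition $\theta_4<\beta_3$ holds too, because $\theta_4>0$ implies $\beta_4<\beta_3$ in (8).

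Regular states are dense, so an arbitrarily small displacement into the lens gives a regular orbit satisfying (17). Letting $M\to\infty$ and $\eta\to0$ sufficiently slowly proves the claim.

*Comparison of the two lengths.* By assumption, an orbit $(\theta_j',q_j')$ at $\ell'$ has the same bi-infinite symbol sequence. Put $e_j=\theta_j'-\theta_j$. By (2), (5) and the mean value theorem,
$$q_j'-q_j=b_j(e_{j+1}-e_j),\qquad b_j=\frac{\sqrt{1-\tilde q_j^{\,2}}}{2n_j}\in(0,\tfrac12],$$
with $\tilde q_j$ between $q_j$ and $q_j'$. Then (1) gives
$$b_j(e_{j+1}-e_j)-b_{j-1}(e_j-e_{j-1})-c_je_j=\varepsilon\ell\sin\theta_j',\tag{18}$$
where $c_j=\ell\cos\tilde\theta_j+2k_j\sin\tilde\theta_j$ and $\tilde\theta_j$ lies between $\theta_j$ and $\theta_j'$.

The distant letters are not under our control, so we first need a bound valid for all $j$. We may assume $\ell\le1$. If $k_j\ne0$, then (5) gives $c_j\ge\ell$. If $k_j=0$, then (1) and (3) give $|\tan\tilde\theta_j|\le2/\ell$, so $c_j\ge\ell^2/3$. By (18),
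$$c_j|e_j|\le(b_j+b_{j-1})\big(\sup_i|e_i|-|e_j|\big)+\varepsilon\ell.$$
Letting $|e_j|$ approach its supremum yields
$$\sup_j|e_j|\le3\varepsilon/\ell.\tag{19}$$

Next we sharpen this near $j=0$. For $|q|\le\cos\theta$, the number $\cos\theta-|q|$ is the distance from $q$ to the odd multiples of $\cos\theta$. So (1) and (3) imply, for every value of $k_j$,
$$|\cos\beta_j-\cos\beta_{j-1}|\le\ell|\sin\theta_j|\le\ell\sin\min(\beta_{j-1},\beta_j).$$
Hence $|\beta_j-\beta_{j-1}|\le\ell$, and likewise $|\beta_j'-\beta_{j-1}'|\le\ell'$.

Together with (9) at $j=4$, this shows that $\beta_j$ and $\beta_j'$ equal $\frac{\pi}{2N}(1+o(1))$, uniformly for $|j|\le\sqrt N+1$. Consequently, on this range,
$$n_j=N(1+o(1)),\qquad b_j=\frac{\ell}{K_*}(1+o(1)),\qquad c_j\ge\ell(1-o(1)),\qquad \theta_j'=O(1/N).$$

Put $E_j=2Ne_j/(\pi\varepsilon)$. By (18) there are constants $\kappa<1$ and $C$ such that, for large $N$,
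$$|E_j|\le\kappa\max(|E_{j-1}|,|E_{j+1}|)+C\qquad(|j|\le\sqrt N).$$
By (19), $\sup_j|E_j|=O(N^3)$. Iterating the inequality gives
$$|E_j|\le\frac{C}{1-\kappa}+O\big(N^3\kappa^{\sqrt N/2}\big)\qquad(|j|\le\sqrt N/2).\tag{20}$$

*The limit.* By (20), along a subsequence each $E_j$ converges to a limit $E_j^*$, and the sequence $E^*$ is bounded. For fixed $j$ we eventually have $k_j=0$, so $c_j/\ell\to1$. Also $e_j=o(1/N)$, so $2N\theta_j'/\pi\to U_j(K_*)$, where $U(K)=KS(K)-s$. Thus (18) becomes
$$K_*^{-1}\Delta E^*-E^*=U(K_*).$$

By (13), $\Delta U-KU=-\Delta s$. Differentiating in $K$ shows that $K\,dU/dK$, taken at $K_*$, is a bounded solution of the same equation as $E^*$. Such a solution is unique, so (16) gives
$$E_4^*=K_*^2\,\frac{dS_4}{dK}(K_*)>0.$$

Finally, (8) and (20) give $\beta_4'-\beta_4=-(e_5-e_4)/(2n_4)=O(\varepsilon/N^2)$. With (17) we obtain
$$\theta_4'-\beta_4'=\frac{\pi\varepsilon}{2N}\big(E_4^*+o(1)\big)>0.$$
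This violates (8) at $\ell'$ and completes the proof. ∎

By Theorems 1, 2 and 4, the primary pruned regions of two different stadia shorter than $\ell_*$ are never nested. Every subinterval of $(0,\ell_*)$ contains lengths at which words are created and lengths at which words are destroyed. This resembles the antimonotonicity that Kan, Koçak and Yorke [15] found near homoclinic tangencies of dissipative maps, although here the changes occur at the junctions.

## 8 Conclusion

The orbits through the junctions decide admissibility exactly, at every length. The resulting grammar is never finite, and it determines the length of the table.

The pruning front is monotone as a curve in the symbol plane, but for short stadia it does not move monotonically with the length. A list of forbidden words for one short stadium therefore cannot simply be reused for a shorter one. The deduction in [3] that the topological entropy is monotone also loses its premise for short stadia.

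We have not decided whether the entropy is nevertheless monotone. Our compactness argument gives no numerical value for $\ell_*$, and it makes no claim about the nesting of the pruned regions for long stadia.
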